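# Sharp asymptotics and the limits of universality for the Lifshitz–Slyozov equation with nucleation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvo, Hingant and Yvinec proved that solutions of the Lifshitz–Slyozov equation with nucleation concentrate at zero size when the ratio of detachment to attachment is increasing. They conjectured algebraic rates and a universal profile. We prove concentration without monotonicity and without extra moments. We prove both conjectures for their whole family of power-law rates, with exact constants; the profile is monodisperse. For rates that behave like powers only near zero, we find the exact threshold for monodispersity. For a constant-order nucleation rate, we obtain an explicit non-degenerate profile at the threshold when the attachment rate is positive at zero, and we show that universality fails beyond the threshold.

## 1. Setting and results

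Aggregates with size density $f(t,x)$ and monomers with concentration $u(t)$ evolve by

$$
\partial_t f+\partial_x\big((a(x)u-b(x))f\big)=0,\qquad u+\int_0^\infty xf\,dx=\rho,\qquad (au-b)f\big|_{x=0}=\mathfrak n(u).
$$

Our standing assumptions are the following.

- **(A1)** The rates $a,b\ge0$ are continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. Moreover $a>0$ on $(0,\infty)$, $1/a\in L^1(0,1)$, and $a+b\le C(1+x)$.
- **(A2)** The ratio $\Phi=b/a$ has a limit $\Phi_0<\rho$ at $0^+$, and $\inf_{x\ge\varepsilon}\Phi(x)>\Phi_0$ for every $\varepsilon>0$.
- **(A3)** The function $\mathfrak n$ is continuous on $[\Phi_0,\rho]$ and positive on $(\Phi_0,\rho]$.

We write

$$
m=\rho-\Phi_0,\quad v=u-\Phi_0,\quad \phi=\Phi-\Phi_0,\quad g=a\phi,\quad n(v)=\mathfrak n(\Phi_0+v),
$$

$$
N(t)=\int f\,dx,\quad \ell(t)=\frac m{N(t)},\quad F(t,x)=\int_x^\infty f(t,y)\,dy,\quad R(t)=\sup\operatorname{supp}f(t).
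$$

As in [3], a *solution* is a nonnegative, weakly continuous map $f:[0,\infty)\to L^1((1+x)dx)$ such that $v=m-\int xf>0$ and

$$
\frac d{dt}\int kf\,dx=k(0)\,n(v)+\int k'\,(av-g)f\,dx \tag{1}
$$

for every Lipschitz function $k$. The right side is continuous in time. In particular,

$$
N'=n(v)>0,\qquad v'=M_g-vM_a,\qquad\text{where } M_a=\int af,\quad M_g=\int gf. \tag{2}
$$

Our results apply to every solution. By [2], a global solution exists for every nonnegative $f^{\rm in}\in L^1((1+x)dx)$ with $u(0)>\Phi_0$ if, in addition, $a,b\in C^1(0,\infty)$ have bounded derivatives on $(1,\infty)$ and $\Phi'\in L^1(0,1)$.

### Previous results

Calvo, Doumic and Perthame [1, Theorem 1.2] treated $a=1$, $0<c_1\le b'\le c_2$ and $\mathfrak n(u)=u^{i_0}$, for data with finite second moment. They proved

$$
N(t)\to\infty,\qquad u(t)\to\Phi_0,\qquad xf(t,x)\,dx\rightharpoonup m\,\delta_0, \tag{3}
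$$

and found the exact asymptotics of $N$ and $u$.

The main theorem of Calvo, Hingant and Yvinec [3] extends (3), without rates, to more general coefficients. Its hypotheses imply (A1)–(A3). They also require:

- that $\Phi$ be strictly increasing;
- the bounds $\inf_{x>1}a>0$, $b\Phi\ge c\min(1,x^2)$ and $\mathfrak n(z)\ge cz^{k_0}$;
- a finite second moment.

For $a\propto x^\alpha$, $b\propto x^\beta$ with $0\le\alpha<\beta\le1$, and $\mathfrak n(u)=u^i$, the authors of [3] conjectured that $N$ grows like $t^{1/(1+i(\beta-\alpha))}$ and that $uN^{\beta-\alpha}$ converges. They also conjectured that the rescaled profile is universal. Their partial results are upper bounds when $\alpha=0$ and the limit of $u\int x^\alpha f$ when $\beta=1$.

I know of no later progress on these conjectures. The recent paper [4] proves an analogue of the result of [1], for one pair of rates, in a different model with monomer injection.

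### New results

**Theorem 1 (concentration).** *Under (A1)–(A3), every solution satisfies (3), where the weak convergence is against bounded continuous functions.*

Thus all the additional hypotheses listed above can be dropped. Condition (A2) is close to necessary. If $\Phi(x_0)\le\Phi_0$ for some $x_0>0$, the velocity at $x_0$ is always positive, so aggregates larger than $x_0$ remain so.

For precise asymptotics we assume only local behaviour at zero:

$$
a(x)\sim a_0x^\alpha,\qquad \phi(x)\sim\phi_0x^\gamma,\qquad n(v)\sim\kappa v^i. \tag{P}
$$

Here $a_0,\phi_0,\kappa,\gamma>0$, $0\le\alpha<1$ and $i\ge0$. Put $\beta=\alpha+\gamma$. Mass-action nucleation has $i\ge1$ if $\Phi_0=0$, and $i=0$ if $\Phi_0>0$. When $i=0$, Theorem 1 already gives $N\sim\kappa t$.

**Theorem 2 (rates, profile and sharp threshold).** *Assume (P), and let $f$ be any solution.*

*(a) The solution becomes monodisperse, in the sense that*

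$$
\frac1{N(t)}\int_0^\infty\Big|\frac x{\ell(t)}-1\Big|\,f(t,x)\,dx\longrightarrow0, \tag{4}
$$

*if and only if $\beta<2+i\gamma$.*

*In (b)–(d), suppose that $\beta<2+i\gamma$. This is automatic if $i\ge1$.*

*(b) We have $N(t)\sim\big[(1+i\gamma)\,\kappa\,(\phi_0m^\gamma)^i\,t\big]^{1/(1+i\gamma)}$.*

*(c) We have $u(t)-\Phi_0\sim\phi_0\ell(t)^\gamma$, provided that $\beta\le1$, or $g$ is nondecreasing for large $x$, or $f^{\rm in}$ has bounded support.*

*(d) If $f^{\rm in}$ has bounded support, then $R(t)\sim\ell(t)$.*

The rates of [1] are the case $\alpha=0$, $\gamma=1$. Specialising to pure power laws settles the conjectures of [3].

**Corollary.** *Let $a=a_0x^\alpha$, $b=b_0x^\beta$ with $0\le\alpha<\beta\le1$, and let $\mathfrak n(u)=\kappa u^i$. Put $\gamma=\beta-\alpha$ and $c_*=b_0\rho^\gamma/a_0$. Every solution satisfies*

$$
N\sim\big[(1+i\gamma)\kappa c_*^{\,i}\,t\big]^{\frac1{1+i\gamma}},\qquad uN^\gamma\to c_*,\qquad \frac{F(t,y/N)}N\to\mathbf 1_{\{y<\rho\}}\quad(y\ne\rho).
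$$

For the example simulated in [3], this gives $N\sim(5t/3)^{3/5}$ and $u\sim(5t/3)^{-1/5}$.

**Theorem 3 (a critical profile).** *Assume (P) with $\alpha=0$, $\gamma=2$, $i=0$, and let $f^{\rm in}$ have bounded support. Put $\Lambda=a_0\phi_0m/\kappa$. For $w>0$ define*

$$
d=\sqrt{1+4\Lambda^2w},\qquad r_\pm=\frac{d\pm1}{2\Lambda},\qquad F_w(y)=\Big(\frac{1-y/r_+}{1+y/r_-}\Big)_+^{1/d}.
$$

*There is a unique $w_*$ with $\int_0^\infty F_{w_*}=1$, and $w_*>1$. Moreover*

$$
u-\Phi_0\sim w_*\phi_0\ell^2,\qquad \frac{F(t,\ell y)}{N}\to F_{w_*}(y)\quad\text{for all }y\ge0 .
$$

For the last theorem let $\beta>2$ and $\lambda=\beta-1$. Define the *phase* of a size $x$ by

$$
\Theta(x)=\frac{\log\log(1/x)}{\log\lambda}\ \bmod 1\quad(x\le1/e),\qquad\Theta(x)=0\quad(x\ge 1/e).
$$

**Theorem 4 (failure of universality).** *Assume (P) with $i=0$ and $\beta>2$, and consider initial data with bounded support.*

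*(a) The image of $xf(t,x)\,dx$ under $\Theta$ converges weakly to a measure $\pi$ of mass $m$ on $\mathbb R/\mathbb Z$.*

*(b) Let $\pi_0$ be any nonnegative measure of mass $m$ on $\mathbb R/\mathbb Z$. There is a sequence of data in $C_c^\infty(0,\infty)$, with the same $\rho$ and with $u(0)>\Phi_0$, such that the limits $\pi$ of any corresponding solutions converge weakly to $\pi_0$.*

*(c) If $\pi$ is not a point mass, there is no scale $\ell_*(t)$ for which the distributions of $x/\ell_*(t)$ under $xf\,dx$ are tight in $(0,\infty)$ as $t\to\infty$. In particular, the mass distribution has no scaling profile.*

All three regimes occur under the hypotheses of [2] and [3]. Take

$$
a=1,\qquad b=1+x^\gamma(1+x)^{1-\gamma},\qquad \mathfrak n(u)=u^2,\qquad\rho>1 .
$$

Then Theorems 2, 3 and 4 describe $\gamma<2$, $\gamma=2$ and $\gamma>2$ respectively. In the cases with $\beta\ge2+i\gamma$ not covered by Theorems 3 and 4, we prove only (3) and the failure of (4).

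**Method.** We rank aggregates by size, as Niethammer and Pego do for the Lifshitz–Slyozov–Wagner model [5], and use the coordinate $A(x)=\int_0^x1/a$ from [2]. Contraction of characteristics was used in [1] for $a=1$ without nucleation; it is remarked there that the corresponding inequality fails with nucleation.

We instead compare all aggregates with one born at a late time $s$. Mass conservation bounds its size by $\ell(s)$ forever. The threshold comes from comparing the relaxation time $\ell^{1-\beta}$ with the time $\ell^{-1-i\gamma}$ needed to double $N$.

## 2. Ranking aggregates by size

For $0<q<N(t)$, let $X(t,q)=\sup\{x:F(t,x)>q\}$. We call $q$ a *label*. The function $X(t,\cdot)$ is nonincreasing, $F(t,X(t,q))=q$, and

$$
\int k f\,dx=\int_0^{N(t)}k(X(t,q))\,dq\qquad(k\ge0).
$$

Taking $k(x)=x$ gives $X(t,q)\le m/q$.

**Lemma 5.** *For each label $q$,*

$$
\partial_tA(X(t,q))=v(t)-\phi(X(t,q)). \tag{5}
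$$

*If $q=N(s)$ with $s>0$, then $X(t,q)\to0$ as $t\downarrow s$.*

*Proof.* The field $V=a(v-\phi)$ is locally Lipschitz in $x>0$ and grows at most linearly. It is positive for small $x>0$, locally uniformly in time. Hence characteristics in $(0,\infty)$ are unique and exist for all later times.

Let $x(t)$ be a characteristic on a compact time interval. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. By (1), the chain rule and the Lipschitz bound on $V$,

$$
\Big|\frac d{dt}\int\chi\Big(\frac{x-x(t)}\varepsilon\Big)f\,dx\Big|\le C\int_{x(t)}^{x(t)+\varepsilon}f\,dx .
$$

The right side tends to zero boundedly as $\varepsilon\to0$. So $F$ is constant along characteristics. The flow is continuous and strictly increasing in $x$, and therefore carries $X(s,q)$ to $X(t,q)$. This proves (5).

If $q=N(s)$, then $X(\cdot,q)$ and its derivative are bounded, so $X(t,q)$ has a limit as $t\downarrow s$. If this limit were positive, the characteristic would extend to some time $s'<s$. There it would satisfy $F=q>N(s')$, which is impossible. ∎

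For $s>0$, put $X(s,N(s))=0$ and $Z_s(t)=X(t,N(s))$. This is the size of the aggregate born at time $s$, and

$$
Z_s(t)\le\ell(s)\qquad(t\ge s).
$$

Let $\omega(x)=\sup_{(0,x]}\phi$. Integrating (5) along $Z_s$ gives the basic estimate

$$
\int_s^tv\le A(\ell(s))+(t-s)\,\omega(\ell(s)). \tag{6}
$$

## 3. Proof of Theorem 1

**Step 1: $v$ is small on average.** For every $\delta>0$ there is $T>0$ such that

$$
\int_s^tv\le\delta(1+t-s)\qquad(t\ge s\ge T). \tag{7}
$$

If $N\to\infty$, this follows from (6). If $N$ is bounded, then (2) shows that $v'$ is bounded and that $n(v)$ is integrable. Since $n(v(t))$ is then uniformly continuous, it tends to zero. By (A3), $v\to0$, and (7) holds again.

**Step 2: no mass remains away from zero.** Fix $\varepsilon>0$ and let $c=\inf_{x\ge\varepsilon/2}\phi>0$. Choose $\delta<\min\{c,A(\varepsilon)-A(\varepsilon/2)\}$ and the corresponding $T$. If a characteristic stays in $[\varepsilon/2,\infty)$ during $[s,t]\subset[T,\infty)$, then

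$$
A(X(t,q))\le A(X(s,q))+\delta-(c-\delta)(t-s).
$$

Hence every characteristic is at most $\varepsilon/2$ at some time $\ge T$, and it stays below $\varepsilon$ from then on.

Suppose $X(t,q)>\varepsilon$ with $t\ge T$. Then $q<N(T)$, and the characteristic has stayed above $\varepsilon/2$ since time $T$. So $A(X(t,q))\le A(X(T,q))+\delta$. Since $a\le C(1+x)$, this gives

$$
1+X(t,q)\le e^{C\delta}(1+X(T,q)).
$$

Dominated convergence in $q\in(0,N(T))$ now shows that $\int_\varepsilon^\infty xf\,dx\to0$.

**Step 3: $v\to0$.** Whenever $v\ge\omega(\varepsilon)$, we have $v'\le\int_\varepsilon^\infty gf\le C_\varepsilon$. Thus $v(t)\ge\omega(\varepsilon)+2\eta$ forces $v\ge\eta$ on $[t-\eta/C_\varepsilon,t]$. For fixed $\eta>0$ and large $t$, this contradicts (7). So $\limsup v\le\omega(\varepsilon)$ for every $\varepsilon$, and $v\to0$.

It follows that $\int xf\to m$, and Step 2 gives $xf\,dx\rightharpoonup m\delta_0$. Finally, $\varepsilon N\ge\int_0^\varepsilon xf\to m$ for every $\varepsilon$, so $N\to\infty$. ∎

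For later use, fix $T_0>0$ such that $v\le\frac12\inf_{x\ge1}\phi$ for $t\ge T_0$. Then

$$
av-g\le-g/2\qquad(x\ge1,\ t\ge T_0). \tag{8}
$$

In particular, if $f^{\rm in}$ has bounded support, then $R(t)\le1$ for large $t$.

## 4. Contraction and relaxation

Assume (P) from now on. For $0<\ell\le1$ put $\tau(\ell)=\int_\ell^2x^{-\beta}dx$.

**Lemma 6.** *For each $\varepsilon\in(0,1]$ there are $\ell_\varepsilon\in(0,1]$ and $K_\varepsilon\ge1$ with the following property. Let $s>0$, $0<q\le N(s)$ and $X(s,q)\le1$. If $\ell(s)\le\ell_\varepsilon$, then*

$$
0\le A(X(t,q))-A(Z_s(t))\le\varepsilon A(\ell(s))\qquad\text{for }t\ge s+K_\varepsilon\tau(\ell(s)). \tag{9}
$$

*If $\ell(s)\le\ell_1$, then for all $t>s$,*

$$
X(t,q)\le C\big(\ell(s)+X(s,q)\big), \tag{10}
$$

$$
X(t,q)\le C\big(\ell(s)+(t-s)^{-1/(\beta-1)}\big)\qquad\text{if }\beta>1. \tag{11}
$$

*The constants do not depend on the solution.*

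*Proof.* We have $A(x)\sim x^{1-\alpha}/(a_0(1-\alpha))$. So $h=\phi\circ A^{-1}$ satisfies $h(y)\sim h_0y^p$ at zero, where

$$
h_0>0,\qquad p=\frac\gamma{1-\alpha},\qquad p-1=\frac{\beta-1}{1-\alpha}.
$$

Let $L=A(\ell(s))$. We claim that, if $L$ is small enough in terms of $\varepsilon$,

$$
h(z+D)-h(z)\ge c_\varepsilon D^p\qquad\text{for }0\le z\le L,\quad\varepsilon L\le D\le2A(1).
$$

Indeed, $z\le D/\varepsilon$, so

$$
(z+D)^p-z^p\ge D^p\min_{0\le r\le1/\varepsilon}\big((1+r)^p-r^p\big).
$$

Replacing $h(y)$ by $h_0y^p$ causes an error $o(D^p)$, uniformly as $D\to0$. This proves the claim for $D$ below some $D_\varepsilon>0$. On $[D_\varepsilon,2A(1)]$, the difference $h(z+D)-h(z)$ converges uniformly to $h(D)>0$ as $z\to0$. The claim follows.

Now let $D(t)=A(X(t,q))-A(Z_s(t))\ge0$. Then $D(s)=A(X(s,q))\le A(1)$. In (5) the term $v$ cancels, so $D'\le-c_\varepsilon D^p$ whenever $\varepsilon L\le D\le2A(1)$. Hence at each $t>s$, either $D(t)\le\varepsilon L$, or

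$$
D(t)\le D(s)\qquad\text{and}\qquad c_\varepsilon(t-s)\le\int_{D(t)}^{A(1)}y^{-p}\,dy .
$$

Since $\int_{\varepsilon L}^{A(1)}y^{-p}dy\le C_\varepsilon\tau(\ell(s))$, we obtain (9).

Taking $\varepsilon=1$ gives $A(X(t,q))\le2L+A(X(s,q))\le3A(1)$. If $p>1$, it also gives $A(X(t,q))\le2L+C(t-s)^{-1/(p-1)}$. These bounds imply (10) and (11), because $A^{-1}(y)\asymp y^{1/(1-\alpha)}$ on $[0,3A(1)]$. ∎

**Lemma 7.** *Suppose $M_a\to\infty$ and $y'=M_a(\ell^\gamma S-y)$ for large $t$, where $S\ge0$ is locally bounded. Then*

$$
\liminf S\le\liminf\frac y{\ell^\gamma}\le\limsup\frac y{\ell^\gamma}\le\limsup S .
$$

*Proof.* Put $\mu=M_a-\gamma N'/N$, so that $\mu\sim M_a$. The function $w=y/\ell^\gamma$ solves $w'=\mu\big((M_a/\mu)S-w\big)$. Since $\int^\infty\mu=\infty$, variation of constants gives the result. ∎

## 5. Proof of Theorem 2

In Steps 1–4 we assume $\beta<2+i\gamma$.

**Step 1: few aggregates are born during relaxation.** Fix $\varepsilon\in(0,1]$, and relate large times $s$ and $t$ by

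$$
t=s+K_\varepsilon\tau(\ell(s)). \tag{12}
$$

The right side is continuous and strictly increasing in $s$. So every large $t$ has this form, and $s\to\infty$ as $t\to\infty$. We claim that

$$
N(t)/N(s)\to1. \tag{13}
$$

If $\beta<2$, then $N(t)-N(s)\le C_\varepsilon\tau(\ell(s))=o(1/\ell(s))$.

If $\beta\ge2$, put $j=\min(i,1)$. Then $n(v)\le Cv^j$. Also $\beta<2+j\gamma$, by our assumption and $\alpha<1$. By (6), the mean of $v$ over $[s,t]$ is at most $C_\varepsilon\ell(s)^\gamma$. Jensen's inequality gives

$$
N(t)-N(s)\le C_\varepsilon\,\ell(s)^{1-\beta+j\gamma}=o(1/\ell(s)).
$$

This proves (13).

**Step 2: monodispersity.** Split the labels present at time $t$ into

$$
\mathcal B=\{q\le N(s):X(s,q)>1\},\qquad\mathcal G=(0,N(s)]\setminus\mathcal B,\qquad\mathcal N=(N(s),N(t)).
$$

The set $\mathcal B$ has measure at most $m$. By (8), the mass it carries at time $t$ is at most $\int_1^\infty xf(s,x)\,dx=o(1)$. The set $\mathcal N$ has measure $o(N(s))$ and its sizes are at most $\ell(s)$, so it also carries mass $o(1)$.

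Therefore $\mathcal G$ has measure $(1+o(1))N(s)$ and carries mass $m-o(1)$. Its mean size is $(1+o(1))\ell(s)$.

By (9), the bound $Z_s\le\ell(s)$ and the asymptotics of $A$, all sizes in $\mathcal G$ lie in one interval of length at most $(C\varepsilon+o(1))\ell(s)$. Here $C$ depends only on $\alpha$. Hence

$$
\sup_{q\in\mathcal G}\Big|\frac{X(t,q)}{\ell(t)}-1\Big|\le C\varepsilon+o(1). \tag{14}
$$

The upper limit of the expression in (4) is thus at most $C\varepsilon$. Since $\varepsilon$ is arbitrary, (4) holds.

For data with bounded support, $\mathcal B$ is eventually empty, so (14) also proves (d).

**Step 3: the moments $M_a$ and $M_g$.** Let $k$ be continuous, with $0\le k\le C(1+x)$ and $k(x)\sim k_0x^\theta$ at zero, where $\theta\ge0$. Then $k(\ell y)/\ell^\theta\to k_0y^\theta$ uniformly for bounded $y$. If $\theta\le1$, we also have $k(\ell y)/\ell^\theta\le C(1+y)$. Consequently (4) alone implies

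$$
M_a\sim a_0N\ell^\alpha\to\infty,\qquad\int_0^{2\ell}gf\,dx\sim\phi_0\ell^\gamma M_a\asymp\ell^{\beta-1}. \tag{15}
$$

We claim that

$$
M_g=(\phi_0+o(1))\,\ell^\gamma M_a+J,\qquad J\ge0,\qquad\int^\infty J\,dt<\infty, \tag{16}
$$

and that one can take $J=0$ under any of the hypotheses in (c).

If $\beta\le1$, the preceding observation with $k=g$ proves this with $J=0$. For data with bounded support, it follows with $J=0$ from (15) and (d).

Now let $\beta>1$, with general data. Fix $\varepsilon$ small enough that, by (13) and (14), every label with $X(t,q)>2\ell(t)$ belongs to $\mathcal B$ when $t$ is large.

Put $J_1(t)=\int_1^\infty gf$. Testing (1) with $(x-1)_+$ and using (8) gives $\int_{T_0}^\infty J_1\le2m$.

The labels with $X(T_0,q)>1$ have measure at most $m$. Each reaches size $1$ at a unique time $s_q>T_0$ and then stays below $1$. If $q\in\mathcal B$ and $s_q\le t$, then $s_q>s$, so $\ell(s_q)\le2\ell(t)$ for large $t$. Applying (11) from time $s_q$ gives

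$$
\int_{2\ell}^\infty gf\le C\ell^\beta+J_1+J_2,\qquad J_2(t)=C\int_{\{q:\,T_0<s_q\le t\}}(1+t-s_q)^{-\beta/(\beta-1)}\,dq .
$$

The function $J_2$ is integrable, by Fubini's theorem, and $\ell^\beta=o(\ell^{\beta-1})$. This proves (16) with $J\le J_1+J_2$.

Suppose in addition that $g$ is nondecreasing for large $x$. Then $g(x)\le Cg(y)$ for $1\le x\le y$. By (8), $J_1(t)\le CJ_1(t')$ for $T_0\le t'\le t$. Hence $tJ_1(t)\le C\int_{t/2}^tJ_1\to0$. Splitting $J_2$ at $s_q=t/2$ gives

$$
J_2(t)\le Ct^{-\beta/(\beta-1)}+CF(t/2,1)\le Ct^{-\beta/(\beta-1)}+CJ_1(t/2)=o(1/t).
$$

By (12) and (13), $1/t=O(\ell(t)^{\beta-1})$. So $J$ can be absorbed into the first term of (16). The claim is proved.

**Step 4: the rates.** Starting from a large time, write $v=v_1+v_2$, where $v_2$ starts at zero and solves $v_2'=J-M_av_2$. Then

$$
v_2\ge0,\qquad\int^\infty M_av_2\,dt<\infty .
$$

By (2), (16) and Lemma 7, $w:=v_1/\ell^\gamma\to\phi_0$. When $J=0$, this is (c).

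For (b), put $r=v_2/\ell^\gamma$. Then

$$
(N^{1+i\gamma})'=(1+i\gamma)(\kappa+o(1))\,m^{i\gamma}(w+r)^i, \tag{17}
$$

and $0\le(w+r)^i-w^i\le C(r+r^{\max(i,1)})$ for large $t$.

By (15), $r\le CN^{\beta-1}M_av_2$. Since $N$ is increasing and $\beta-1<1+i\gamma$,

$$
\int^tr\le C\big(1+N(t)^{\beta-1}\big)=o\big(N(t)^{1+i\gamma}\big).
$$

If $i>1$, then $v_2\le v\le m$ for large $t$ gives $r^i\le CN^{\alpha-1+i\gamma}M_av_2$. So $\int^tr^i=o(N(t)^{1+i\gamma})$ as well. Integrating (17) proves (b).

**Step 5: necessity of the threshold.** Suppose that $\beta\ge2+i\gamma$ and that (4) holds. Then (15) holds, and Lemma 7 gives $v\ge c\ell^\gamma$ for large $t$. Therefore

$$
N'\ge c\ell^{i\gamma}\ge c\ell^{\beta-2}.
$$

For large $q$, define $t_1<t_2$ by $N(t_1)=2q$ and $N(t_2)=4q$. Put

$$
L=A(m/q),\qquad D(t)=A(X(t,q))-A(X(t,2q)).
$$

Then $t_2-t_1\le Cq^{\beta-1}\le CL^{1-p}$, with $p$ as in Lemma 6.

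By (4), $X(t,\theta N(t))\sim\ell(t)$ for each $\theta\in(0,1)$. Also $X(t_1,2q)=0$. Hence, as $q\to\infty$,

$$
D(t_1)\ge cL,\qquad D(t_2)=o(L).
$$

Both sizes are at most $m/q$, and $p>1$. So (5) gives $D'\ge-CL^{p-1}D-o(L^p)$, uniformly on $[t_1,t_2]$. Gronwall's inequality yields $D(t_2)\ge c'L-o(L)$, a contradiction. ∎

## 6. Proof of Theorem 3

For $w>0$, let $\eta_w(\sigma)$ solve

$$
\eta'=\eta+\Lambda(w-\eta^2)=\Lambda(r_+-\eta)(\eta+r_-),\qquad\eta(0)=0 .
$$

It increases to $r_+$, and separation of variables gives $F_w(\eta_w(\sigma))=e^{-\sigma}$. Thus $\xi_w(\theta)=\eta_w(\log(1/\theta))$, for $0<\theta<1$, is the inverse function of $F_w$. Multiplying the differential equation by $e^{-\sigma}$ and integrating gives

$$
\int_0^1\xi_w^2\,d\theta=w. \tag{18}
$$

By ODE comparison, $\int_0^\infty F_w=\int_0^1\xi_w$ is continuous and strictly increasing in $w$. It is less than $\sqrt w$, by (18). It tends to infinity with $w$, because $\eta_w(\sigma)\ge\sqrt w\tanh(\Lambda\sqrt w\,\sigma)$. So $w_*$ exists, is unique, and exceeds $1$.

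Now consider the solution. We have $N\sim\kappa t$, so (11) with $s=t/2$ gives $R(t)\le C\ell(t)$ for large $t$. Hence

$$
\xi(t,\theta)=\frac{X(t,\theta N(t))}{\ell(t)}
$$

is bounded, and $\int_0^1\xi\,d\theta\to1$. Put $S(t)=\int_0^1\xi^2d\theta$. Then $M_a\sim a_0N$ and $M_g\sim\phi_0\ell^2SM_a$.

Let $\underline w$ and $\overline w$ be the lower and upper limits of $w(t)=v/(\phi_0\ell^2)$. Lemma 7 gives

$$
1\le\liminf S\le\underline w\le\overline w\le\limsup S<\infty. \tag{19}
$$

For a fixed large label $q$, regard $\eta=X(t,q)/\ell(t)$ as a function of $\sigma=\log(N(t)/q)$. Then $\eta(0)=0$, and

$$
\frac{d\eta}{d\sigma}=\eta+\frac{N\,a(X)(v-\phi(X))}{n(v)\,\ell}=\eta+\Lambda\big(w(t)-\eta^2\big)+o(1),
$$

uniformly as $q\to\infty$. By comparison, for every $\theta\in(0,1)$,

$$
\xi_{\underline w}(\theta)\le\liminf_{t\to\infty}\xi(t,\theta)\le\limsup_{t\to\infty}\xi(t,\theta)\le\xi_{\overline w}(\theta). \tag{20}
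$$

Choose $t_j\to\infty$ with $S(t_j)\to\limsup S$. By (18) and (19),

$$
\lim_j\int_0^1\big(\xi(t_j,\theta)^2-\xi_{\overline w}(\theta)^2\big)\,d\theta\ge0 .
$$

By (20) and dominated convergence, the positive part of the integrand tends to zero in $L^1$. Its negative part must therefore do so too. Thus $\xi(t_j,\cdot)\to\xi_{\overline w}$ in $L^2$. It follows that $\int_0^1\xi_{\overline w}=1$, so $\overline w=w_*$.

The same argument along a sequence realising $\liminf S$, with signs reversed, gives $\underline w=w_*$. Hence $w(t)\to w_*$, and (20) gives $\xi(t,\cdot)\to\xi_{w_*}$ pointwise. Inverting these monotone functions gives the convergence of the tails. ∎

## 7. Proof of Theorem 4

The mechanism is as follows. At time $t$, monomers attach mainly at sizes near $1/t$ and detach mainly at sizes near $t^{-1/\lambda}$. These two sizes have the same phase, so the distribution of mass among phases is almost conserved.

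Fix $\psi\in C^1(\mathbb R/\mathbb Z)$, and put

$$
k(x)=\int_0^x\psi(\Theta(y))\,dy,\qquad H(t)=\int kf\,dx+v\,\psi(\Theta(1/N)).
$$

For $x\le1/e$ and $0<r<1$, the distance between $\Theta(rx)$ and $\Theta(x)$ is at most $C\log(1/r)/\log(1/x)$. Integrating in $r$ gives

$$
|k(x)-x\psi(\Theta(x))|\le\frac{Cx}{\log(1/x)}. \tag{21}
$$

**Proposition 8.** *Given $C_0$, there are $N_*$ and $C$, depending only on $C_0$, $\psi$, $\rho$ and the rates, with the following property. If $t_0>0$, $N_0:=N(t_0)\ge N_*$ and $R(t_0)\le C_0N_0^{-1/\lambda}$, then*

$$
\int_{t_0}^\infty|H'|\,dt\le C\,\frac{\log\log N_0}{\log N_0}.
$$

*Proof.* Throughout, $N_*$ is taken sufficiently large. Since $i=0$, the derivative $N'$ lies between two positive constants.

**Step 1: preliminary bounds.** There is $C_1\ge1$ such that

$$
R(t)\le C_1N(t)^{-1/\lambda}\le1/e\qquad(t\ge t_0). \tag{22}
$$

Indeed, (10) gives $R(t)\le CN_0^{-1/\lambda}\le1$ for all $t\ge t_0$. This suffices while $N(t)\le2N_0$. At later times, apply (11) with $N(s)=N(t)/2$.

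Put $N_j=2^jN_0$ and $\sigma_j=\log N_j$. Let $I_j$ be the time interval on which $N_j\le N<N_{j+1}$. Its length is comparable to $N_j$. By (6) and $\beta>2$,

$$
\int_{I_j}v\,dt\le C\big(N_j^{\alpha-1}+N_j^{1-\gamma}\big)\le CN_j^{\alpha-1}. \tag{23}
$$

**Step 2: attachment and detachment occur in two windows.** Define

$$
E_j=\sigma_j^{2/(1-\alpha)},\qquad U_j=\Big[\frac1{E_jN_j},\frac{E_j}{N_j}\Big],\qquad W_j=\Big[\frac{N_j^{-1/\lambda}}{E_j},\,C_1N_j^{-1/\lambda}\Big].
$$

For $t\in I_j$, put

$$
P=v\int_{U_j}af,\qquad Q=\int_{W_j}gf,\qquad \mathcal E=v\int_{U_j^c}af+\int_{W_j^c}gf .
$$

We estimate the three contributions to $\mathcal E$. On the support of $f$ we have $g(x)\le Cx^{1+\lambda}$, and by (22) nothing lies above $W_j$. So

$$
\int_{I_j}\int_{W_j^c}gf\le CN_j\cdot N_j^{-1}E_j^{-\lambda}\le C\sigma_j^{-2}.
$$

Next, $a(x)\le Cx^\alpha$ and (23) give

$$
\int_{I_j}v\int_{x>E_j/N_j}af\le CN_j^{\alpha-1}(E_j/N_j)^{\alpha-1}=C\sigma_j^{-2}.
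$$

Finally, let $z=1/(E_jN_j)$, which lies below $W_j$. Testing (1) with $\min(x,z)$ gives

$$
\int_{I_j}v\int_{x<z}af\le zN_{j+1}+\int_{I_j}\int_{x<z}gf\le C\sigma_j^{-2}.
$$

Since $\sigma_j=\sigma_0+j\log2$, summation yields

$$
\int_{t_0}^\infty\mathcal E\,dt\le C/\sigma_0. \tag{24}
$$

**Step 3: the total flux over long blocks is bounded.** Put $S_r=\lambda^{r/2}\sigma_0$ for $r=0,1,\dots$. Let $B_r$ be the union of those $I_j$ for which $S_r\le\sigma_j<S_{r+1}$. This is a time interval. For these indices $j$,

$$
\log(1/x)\ge S_r-C\log S_r\ \text{ on }U_j,\qquad\log(1/x)\le\lambda^{-1/2}S_r+C\log S_r\ \text{ on }W_j .
$$

Since $\lambda>1$, a single number $z$ lies above all these $U_j$ and below all these $W_j$. On $B_r$, equation (1) gives

$$
\frac d{dt}\int\min(x,z)f\ge P-\mathcal E,\qquad\frac d{dt}\int(x-z)_+f\le\mathcal E-Q .
$$

Both integrals take values in $[0,m]$. With (24), this gives

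$$
\int_{B_r}(P+Q)\,dt\le C. \tag{25}
$$

**Step 4: almost conservation.** By (1) and (2),

$$
H'=\int\big[\psi(\Theta(x))-\psi(\Theta(1/N))\big](av-g)f\,dx+v\,\frac d{dt}\psi(\Theta(1/N)).
$$

For $t\in I_j$,

$$
\log(1/x)=\log N+O(\log\sigma_j)\ \text{ on }U_j,\qquad\lambda\log(1/x)=\log N+O(\log\sigma_j)\ \text{ on }W_j .
$$

Multiplying $\log(1/x)$ by $\lambda$ does not change the phase. So the bracket is $O(\log\sigma_j/\sigma_j)$ on both windows, and it is bounded everywhere. Therefore

$$
|H'|\le C\,\frac{\log\sigma_j}{\sigma_j}(P+Q)+C\mathcal E+C\,\frac vN\qquad\text{on }I_j .
$$

By (23)–(25),

$$
\int_{t_0}^\infty|H'|\le C\sum_{r\ge0}\frac{\log S_r}{S_r}+\frac C{\sigma_0}+\frac C{N_0}\le C\,\frac{\log\sigma_0}{\sigma_0}.\qquad∎
$$

**Proof of (a).** Eventually $R\le1$. Then (11) with $s=t/2$ gives $R\le C_0N^{-1/\lambda}$ for all large $t$. By Proposition 8, $H$ converges. Since $v\to0$ and $R\to0$, (21) shows that $\int\psi(\Theta(x))\,xf\,dx$ has the same limit. This holds for every $C^1$ function $\psi$, and the total masses tend to $m$. So $\pi$ exists, and $\int\psi\,d\pi=\lim H$.

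**Proof of (b).** Let $N_0\to\infty$ and put $\delta=1/N_0$. The image under $\Theta$ of the interval $(m/N_0,N_0^{-1/\lambda})$ covers the circle, except possibly for an arc of length $o(1)$.

Approximate $\pi_0$ by finitely many atoms in this image, lift them to the interval, and smooth them. This gives smooth functions $f_1\ge0$, supported in the interval, such that $\int xf_1=m-\delta$ and the image of $xf_1\,dx$ under $\Theta$ tends to $\pi_0$. Necessarily $\int f_1<N_0$.

Add a smooth function $f_2\ge0$, compactly supported in $(0,\delta/(2N_0))$, so that $f^{\rm in}=f_1+f_2$ has integral exactly $N_0$. Then

$$
0<v(0)\le\delta,\qquad R(0)\le N_0^{-1/\lambda}.
$$

By (21), $H(0)\to\int\psi\,d\pi_0$. Apply Proposition 8 with $C_0=2$ at small positive times $t_0$, and let $t_0\downarrow0$. It gives $\int\psi\,d\pi-H(0)\to0$ as $N_0\to\infty$. This proves (b).

**Proof of (c).** Suppose such a scale exists, and let $0<\varepsilon<m/2$. There is $K$ such that, for large $t$, the interval $[\ell_*/K,K\ell_*]$ carries mass at least $m-\varepsilon$. Since $R\to0$, we have $\ell_*\to0$. The image of this interval under $\Theta$ therefore has diameter tending to zero. Hence $\pi$ has an atom of mass at least $m-\varepsilon$. As $\varepsilon$ is arbitrary, $\pi$ is a point mass. ∎

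Point masses of mass $m$ form a weakly closed set. By (b) and the existence theorem of [2], the example of Section 1 with $\gamma>2$ therefore has solutions, with smooth compactly supported data, whose mass distribution has no scaling profile.
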